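\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{notation}[thm]{Notation}
\numberwithin{equation}{thm}

\newcommand{\sA}{\mathscr{A}}
\newcommand{\sC}{\mathscr{C}}
\newcommand{\sE}{\mathscr{E}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\sG}{\mathscr{G}}
\newcommand{\sH}{\mathscr{H}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\sM}{\mathscr{M}}
\newcommand{\sN}{\mathscr{N}}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\sS}{\mathscr{S}}
\newcommand{\sT}{\mathscr{T}}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\bV}{\mathbb{V}}
\newcommand{\bZ}{\mathbb{Z}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Lie}{Lie}

\title[Viehweg's weak positivity conjecture and Albanese fibrations]{Viehweg's weak positivity conjecture holds for small or rigid Albanese fibrations}
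\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

Viehweg asked two questions about a manifold $U$ carrying a family of canonically polarized manifolds with maximal variation. Is the logarithmic cotangent bundle of $U$ weakly positive, and is $U$ of log-general type? Both are recorded, for versal families, in \cite[Problem 1.5]{VZ}. The second is the hyperbolicity conjecture. Patakfalvi proved it over compact bases \cite{Pat}, Campana and P\u{a}un proved it in general \cite{CP15}, and Popa and Schnell extended it to fibers with good minimal models \cite{PS17}.

The first question, which we call the weak positivity conjecture, is the stronger one \cite{VZ}. The proofs of hyperbolicity go around it, since they need positivity only for determinants of quotient sheaves. The published cases we know of rest on a local system on $U$ that varies in all directions. Zuo proved the conjecture when the fibers satisfy local Torelli \cite{Zuo}, and Brunebarbe proved it when $U$ carries a generically large semisimple local system with discrete monodromy \cite{Bru}.

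Here we prove the conjecture for large classes of irregular fibers, assuming nothing about their period maps. It holds for $n$-folds of Albanese dimension at least $n-1$ over any base. Over compact bases it holds for Albanese dimension at least $n-2$, and so for all irregular threefolds. We do not settle the general case. In particular, our method says nothing new about regular fibers of dimension at least three.

\begin{notation}\label{not:family}
We work over $\mathbb C$. Let $B$ be a projective manifold with an ample line bundle $\sH$, let $\Delta\subseteq B$ be a simple normal crossing divisor, and put $U:=B\setminus\Delta$. Let $f:X\to U$ be a smooth projective family of canonically polarized manifolds with maximal variation, that is, with generically finite moduli map.
\end{notation}

A vector bundle $\sF$ on $B$ is \emph{weakly positive} if there is a dense open set $U_0$ such that for every $\alpha>0$ there is a $k>0$ for which $S^{\alpha k}\sF\otimes\sH^k$ is generated over $U_0$ by global sections \cite[Definition 1.1]{VZ}.

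Let $F$ be a canonically polarized manifold, and let $a:F\to Y$ be its Albanese map onto the image. The \emph{Albanese fibers} of $F$ are the connected components of the general fibers of $a$. They are again canonically polarized manifolds. We use two conditions on them.

A manifold has the \emph{Torelli property} if each of its deformations over a disc with constant Hodge structure on cohomology is trivial near the origin. Points and curves have this property, and so does every manifold that satisfies infinitesimal Torelli.

The map $a$ is \emph{rigid} if it has no deformation with fixed base, in the sense of the Shafarevich conjecture. Precisely, let $Y^\circ\subseteq Y$ be any smooth dense open set and $(T,t_0)$ any pointed smooth connected curve. Consider a smooth projective family over $Y^\circ\times T$ with relatively ample canonical sheaf that restricts to $a$ over $Y^\circ\times\{t_0\}$. We require every such family to be isotrivial over each $\{y\}\times T$. For instance, this holds if the Albanese fibers vary strongly non-isotrivially along general curves \cite{Kov}.

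\begin{thm}\label{thm:main}
In the situation of Notation \ref{not:family}, assume one of the following for the general fiber $F$ of $f$:
\begin{enumerate}
\item\label{itm:rigid} the Albanese map of $F$ is rigid,
\item\label{itm:torelli} the Albanese fibers of $F$ have the Torelli property, for example they have dimension at most one, or
\item\label{itm:compact} $\Delta=\emptyset$ and the Albanese fibers of $F$ have dimension at most two.
\end{enumerate}
Then $\Omega_B(\log\Delta)$ is weakly positive.
\end{thm}

The difficulty is that singular fibers of the Albanese map can collide while $F$ stays smooth. Hence the Albanese image and its discriminant form an equisingular family only away from a divisor of $U$, and their Hodge theory gives differentials with poles along that divisor. We use instead the integrals of holomorphic one-forms between their zeros. The derivatives of these integrals have no such poles, and they still determine the motion of the discriminant. Zeros of one-forms were linked to hyperbolicity in \cite{HK} and \cite{PS14}, although we do not need those results.

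\section{Technicalities}

We test weak positivity one tangent vector at a time. Write $\sF:=\Omega_B(\log\Delta)$. Call $\xi\in T_bU$ \emph{visible} if for every $\alpha>0$ there are a $k>0$ and a section of $S^{\alpha k}\sF\otimes\sH^k$ that does not vanish on $\xi$. The first two lemmas are variants of the argument of \cite[Lemma 1.3]{VZ}.

\begin{lem}\label{lem:visible}
If all non-zero tangent vectors over a dense open set $U_0\subseteq U$ are visible, then $\sF$ is weakly positive.
\end{lem}

\begin{proof}
Fix $\alpha$. By noetherian induction, and after taking powers, there are a $k$ and finitely many sections of $S^{2\alpha k}\sF\otimes\sH^k$ with no common zero on $\mathbb P(\sF)|_{U_0}$. By the Nullstellensatz there is an $m_0$ such that, over $U_0$, the ideal they generate contains $S^{2\alpha km}\sF$ for all $m\geq m_0$. Choose $c$ such that $S^{2\alpha km_0}\sF\otimes\sH^{km_0+c}$ is globally generated. By induction, $S^{2\alpha km}\sF\otimes\sH^{km+c}$ is generated over $U_0$ for all $m\ge m_0$. Hence so is $S^{2\alpha km}\sF\otimes\sH^{2km}$ for $m\gg0$.
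\end{proof}

\begin{lem}\label{lem:norm}
Let $\sE\neq 0$ be a nef vector bundle on $B$, and let $p:P\to B$ be the bundle of lines in $\sE$, with tautological line bundle $\sO_P(-1)$. Let $q:W\to P$ be a generically finite surjection from a projective manifold, and let $\sN$ be a weakly positive vector bundle on $W$. Suppose that
\[
\varphi:\sN\otimes q^*\sO_P(-1)\dashrightarrow q^*p^*\sF
\]
is a rational homomorphism with poles only along $q$-exceptional divisors. Then there is a dense open set $W^\circ\subseteq W$ with the following property: if $w\in W^\circ$ lies over $b\in U$ and $\xi\in T_bU$ satisfies $\xi\circ\varphi_w\neq0$, then $\xi$ is visible.
\end{lem}

\begin{proof}
Choose $c>0$ such that $\sL:=\sO_P(1)\otimes p^*\sH^c$ is ample. As $q^*\sL$ is big, we can choose a dense open $P^\circ\subseteq P$ such that, for $W^\circ:=q^{-1}(P^\circ)$, the map $W^\circ\to P^\circ$ is finite and \'etale, $\varphi$ is regular on $W^\circ$, and for every $\alpha$ some $S^{\alpha k}\sN\otimes q^*\sL^k$ is generated over $W^\circ$.

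Fix $w$, $\xi$ and $\alpha$. Applying $\varphi$ to a suitable section of the last bundle gives a rational section $s$ of
\[
q^*\big(p^*(S^{\alpha k}\sF\otimes\sH^{ck})\otimes\sO_P((\alpha+1)k)\big)
\]
with $s(w)(\xi)\neq0$ and with only exceptional poles. The elementary symmetric functions of $s$ along the fibers of $q$ are regular in codimension one on $P$, hence everywhere. One of them is non-zero at $(q(w),\xi)$. It defines, for some $l>0$, a homomorphism
\[
S^{(\alpha+1)l}\sE\longrightarrow S^{\alpha l}\sF\otimes\sH^{cl}
\]
whose value at $b$ does not vanish on $\xi$. Passing to a power of it, we may assume that $S^{(\alpha+1)l}\sE\otimes\sH^l$ is globally generated. So $S^{\alpha l}\sF\otimes\sH^{(c+1)l}$ has a section that does not vanish on $\xi$. Since $c$ is independent of $\alpha$, the vector $\xi$ is visible.
\end{proof}

Next we collect what is needed from Hodge theory. Variations of Hodge structure are integral and polarizable, and we allow direct sums of pure ones. Throughout, $\bD$ is a small disc around $0$.

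\begin{lem}\label{lem:hodge}
Let $\bV$ be a variation of Hodge structure on $U$.
\begin{enumerate}
\item\label{itm:zuo} Over a dense open subset of $U$, every tangent vector that is not killed by the Higgs field of $\bV$ is visible.
\item\label{itm:cdk} If the period map of $\bV$ is constant along a disc in $U$, then it is constant along the Zariski closure of that disc.
\end{enumerate}
\end{lem}

\begin{proof}
The dual of the image of $T_B(-\log\Delta)$ under the Higgs field is weakly positive, by \cite{Zuo} and \cite[Theorem 1.1]{Bru}. This gives (\ref{itm:zuo}). Part (\ref{itm:cdk}) is the algebraicity of Hodge loci \cite{CDK}, applied to $\operatorname{Hom}(\bV_b,\bV)$ for a point $b$ of the disc.
\end{proof}

\begin{lem}\label{lem:deligne}
Let $Z$ be a connected quasi-projective manifold and $\bV$ a pure variation of Hodge structure on $Z\times\bD$. If the Hodge structure on $H^0(Z\times\{t\},\End\bV)$ is independent of $t$, then $\bV$ is constant along each disc $\{z\}\times\bD$.
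\end{lem}

\begin{proof}
Write the complex local system as $\bigoplus V_i\otimes W_i$, where the $V_i$ are distinct irreducible local systems on $Z$ and the $W_i$ are vector spaces. By \cite[Proposition 1.13]{Del}, each $V_i$ carries a complex variation of Hodge structure, unique up to shift. Fix these. By the same result, the variation on $Z\times\{t\}$ is given by Hodge gradings of the $W_i$. The induced grading of $\End W_i$ is constant by assumption, and it determines the grading of $W_i$ up to shift. By continuity the shift is constant too.
\end{proof}

The following fact on Gauss maps is known \cite{Wei}. We include its short proof.

\begin{lem}\label{lem:gauss}
Let $Y$ be a subvariety with finite stabilizer of an abelian variety $A$. Then the map from the conormal bundle of $Y_{\mathrm{reg}}$ to $H^0(A,\Omega_A)$ is dominant and generically \'etale.
\end{lem}

\begin{proof}
Source and target have the same dimension, so it is enough to exclude positive dimensional general fibers. The fiber through a general point $(y,\eta)$ is a subvariety of $Y$ on which $\eta$ restricts to zero. Hence $\eta$ vanishes on the abelian subvariety $S$ generated by the differences of points of its component through $y$. There are only countably many abelian subvarieties, so a single $S\neq0$ would work for a dense set of points $(y,\eta)$. Then $\Lie S$ would be tangent to $Y$ at every smooth point, and $S$ would stabilize $Y$.
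\end{proof}

The next lemma is the only place where compactness enters. Its proof follows Miyaoka's treatment of the second Chern class \cite{Miy}.

\begin{lem}\label{lem:surfaces}
Let $h:S\to C$ be a smooth family of canonically polarized surfaces over a smooth projective curve. If the Hodge structures of the fibers are locally constant, then $h$ is isotrivial.
\end{lem}

\begin{proof}
After a base change $C$ has positive genus, so $S$ is not uniruled. Put $K:=K_{S/C}$ and $c_2:=c_2(\Omega_{S/C})$. The bundles $R^ih_*\sO_S$ are flat. So, by Grothendieck--Riemann--Roch,
\[
0=\deg Rh_*\sO_S=-\tfrac1{24}\,K\cdot c_2 .
\]
Suppose that $h$ is not isotrivial. Then $h_*\omega_{S/C}^m$ is ample for large and divisible $m$ \cite{Kol,EV}, and hence $K$ is ample. If $\Omega_{S/C}$ is $K$-semistable, Bogomolov's inequality gives $4K\cdot c_2\geq K^3>0$, a contradiction.

Otherwise $\Omega_{S/C}$ has a torsion free quotient of rank one whose first Chern class $M$ satisfies $\mu:=K^2\cdot M<K^3/2$. This is also a quotient of $\Omega_S$, so $M$ is pseudo-effective \cite{CP11,CP19}. The cotangent bundle of a general fiber is semistable, because the fiber is K\"ahler--Einstein, and it has positive slope. Therefore $M\not\equiv0$, and so $\mu>0$. The class $c_2-(K-M)\cdot M$ is effective, and the Hodge index theorem yields
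\[
K\cdot c_2\ \geq\ K\cdot(K-M)\cdot M\ \geq\ \mu-\frac{\mu^2}{K^3}\ >\ 0 .
\]
This is again a contradiction.
\end{proof}

We now turn to the Albanese map in the family.

\begin{notation}\label{not:albanese}
In the situation of Notation \ref{not:family}, let $a:X\to\sA$ be the relative Albanese map. Here $\sA$ is a torsor under an abelian scheme $\sA^0\to U$. The number $d:=\dim a(X_t)$ is the largest $k$ for which $\bigwedge^kH^{1,0}(X_t)\to H^{k,0}(X_t)$ is non-zero. It is independent of $t\in U$, since the cup product is a morphism of variations of Hodge structure.

Let $R\subseteq X$ be the closed set where the fiberwise differential of $a$ has rank less than $d$. By generic smoothness, $\dim a(R_t)<d$ for \emph{every} $t\in U$. For general $t$, put $Y_{0,t}:=a(X_t)$, and let $Y_{1,t},\dots,Y_{r,t}$ be the components of $a(R_t)$ of dimension $d-1$. The $Y_{i,t}$ form flat families over a finite \'etale cover of a dense open subset of $U$.

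Let $g:X\to Z$ be the Stein factorization of $a$, and put $Z^\circ:=Z\setminus g(R)$.
\end{notation}

\begin{lem}\label{lem:commutant}
The map $g$ is smooth over $Z^\circ$, and $Z^\circ\to U$ is smooth and surjective with connected fibers. Moreover, there is a variation of Hodge structure $\sC$ on all of $U$ whose fiber at a general point $t$ is
\[
\sC_t=\bigoplus_k H^0\big(Z^\circ_t,\End (R^kg_*\bZ/\mathrm{torsion})\big).
\]
\end{lem}

\begin{proof}
The map $a$ has constant rank on $X\setminus R$. So, near the compact connected manifold $g^{-1}(z)$ with $z\in Z^\circ$, it is a proper submersion onto a germ of a submanifold of $\sA$. That germ is $(Z,z)$. Hence $g$ is smooth over $Z^\circ$, and then $Z^\circ$ is smooth over $U$ because $X$ is. Each $Z^\circ_t$ is the image of a Zariski open subset of $X_t$, which is non-empty because $\dim a(R_t)<d$. This proves the first assertion.

It follows by \cite[Lemma 1.5]{Nori} that $\pi_1(Z^\circ_t)\to\pi_1(Z^\circ)\to\pi_1(U)\to1$ is exact for general $t$. Thus the endomorphisms invariant under $\pi_1(Z^\circ_t)$ form a local system pulled back from $U$. By the theorem of the fixed part \cite{Sch}, over general points of $U$ this is a subvariation whose Hodge structure is constant along the fibers of $Z^\circ\to U$. By continuity the same holds everywhere, so it descends to $U$.
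\end{proof}

The last lemma is the main new ingredient.

\begin{lem}\label{lem:zeros}
Use Notation \ref{not:albanese}, and assume that the $3$-torsion of $\sA^0$ is constant. Then there are a dense open set $U_0\subseteq U$ and an algebraic subbundle $\sT\subseteq T_{U_0}$ such that
\begin{enumerate}
\item every tangent vector over $U_0$ that is not in $\sT$ is visible, and
\item for every small disc $\bD\to U_0$ tangent to $\sT$, there is a trivialization $\sA|_\bD\cong A\times\bD$ in which all the $Y_{i,t}$ are independent of $t$.
\end{enumerate}
\end{lem}

\begin{proof}
\emph{Step 1: an auxiliary abelian scheme.} By the assumption on torsion, the local monodromies of $\sA^0$ along $\Delta$ are unipotent. For the same reason, all endomorphisms of its geometric generic fiber are defined over $U$ \cite{Sil}. So the connected stabilizers of the $Y_{i,t}$, for general $t$, are the fibers of abelian subschemes $\sS_i\subseteq\sA^0$.

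Let $J:=\{0,\dots,r\}\times\{1,2,3\}$. For $j=(i,e)\in J$, put $Y_{j,t}:=Y_{i,t}$ and $\sA_j:=\sA^0/\sS_i$. Define
\[
\sA':=\operatorname{coker}\Big(\sA^0\to\prod_{j\in J}\sA_j\Big).
\]
The one-forms on $\sA'_t$ are the tuples $\eta=(\eta_j)$ of one-forms on the $\sA_{j,t}$ with $\sum\eta_j=0$ on $\sA^0_t$. Each $i$ occurs three times. Therefore
\begin{equation}\label{eq:independent}
\eta_{(i,e)}\text{ and }\eta_{(i,e')}\text{ can be prescribed independently whenever }e\neq e'.
\end{equation}
Let $\sE$ be the canonical extension to $B$ of the bundle of these one-forms. It is nef \cite{Kaw}. If $\sE=0$, then $Y_{0,t}=\sA_t$ and $r=0$. In that case we take for $\sT$ the kernel of the Higgs field of $R^1f_*\bZ$ and use Lemma \ref{lem:hodge}(\ref{itm:zuo}). So assume $\sE\neq0$.

\emph{Step 2: a Higgs field.} Let $X^J$ be the fiber power of $X$ over $U$. Choose a simple normal crossing compactification $(V,D)$ of it with a morphism $\rho:V\to B$. The sheaf $\rho^*\sF$ is a subbundle of $\Omega_V(\log D)$ over $U$, because $f$ is smooth. The same holds over the generic points of $\Delta$, by generic smoothness applied to the strata of $D$.

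The rule $(x_j)\mapsto(a(x_j))$ defines a morphism $\nu:X^J\to\sA'$, since the choice of an origin of $\sA_t$ cancels in the quotient. It determines an admissible variation of mixed Hodge structure on $X^J$, with fibers
\[
0\to\bZ\to\sM_x\to H^1(\sA'_t,\bZ)\to0 .
\]
When $\nu(x)\ne0$, the middle term is $H^1(\sA'_t,\{0,\nu(x)\})$. Its local monodromies are unipotent, and the canonical extensions to $V$ form an exact sequence of filtered bundles \cite{Kas}. So we obtain a Higgs field
\[
\theta:\rho^*\sE\longrightarrow\sG\otimes\Omega_V(\log D),
\]
where $\sG:=\operatorname{gr}_F^0$ contains $\sO_V$, and $(\sG/\sO_V)^\vee$ is the pull-back of the Hodge bundle of the dual of $\sA'$. In particular, $\sG^\vee$ is an extension of nef bundles, so it is nef.

Consider a germ of a curve in $X^J$, with tangent vector $v$, along which $\sA'$ is constant. A constant form $\eta$ has constant absolute periods along it, and its remaining period is $\int_0^\nu\eta$. Hence
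\begin{equation}\label{eq:higgs}
\theta_v(\eta)=\langle\eta,d\nu(v)\rangle\in\sO_V\subseteq\sG .
\end{equation}
This applies in particular to all $v$ that are vertical over $U$.

\emph{Step 3: evaluation at zeros.} Let $t$ be general. Put $R_{0,t}:=X_t$, and for $i>0$ let $R_{i,t}$ be a component of $R_t$ that dominates $Y_{i,t}$. At a general point $x\in R_{i,t}$ we have
\[
da(T_xX_t)=T_{a(x)}Y_{i,t}.
\]
This is clear for $i=0$. For $i>0$, the left side contains the right side and has dimension at most $d-1$. So the pull-back of every one-form conormal to $Y_{i,t}$ at $a(x)$ vanishes at $x$. By Lemma \ref{lem:gauss}, applied to $\overline Y_{i,t}:=Y_{i,t}/\sS_{i,t}$, a general one-form on $\sA^0_t/\sS_{i,t}$ arises in this way.

Let $p:P\to B$ be the bundle of lines in $\sE$. By \eqref{eq:independent}, each component $\eta_j$ of a general point of $P$ is a general one-form on $\sA_{j,t}$. We can therefore choose a projective manifold $W$, a generically finite surjection $q:W\to P$ and a $B$-morphism $x:W\to V$ with the following properties. At a general point of $W$, lying over $(t,[\eta])$, write $x=(x_j)$. Then for each $j$:
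\begin{itemize}
\item the form $a^*\eta_j$ on $X_t$ vanishes at $x_j$, and
\item the image $y_j$ of $a(x_j)$ in $\overline Y_{j,t}$ is a smooth point, $\eta_j$ is conormal there, and the map of Lemma \ref{lem:gauss} is \'etale at $(y_j,\eta_j)$.
\end{itemize}

Pull $\theta$ back by $x$ and restrict it to $q^*\sO_P(-1)$. By \eqref{eq:higgs} and the first property, the result kills vertical tangent vectors. So it generically takes values in $x^*(\sG\otimes\rho^*\sF)$, and it defines
\[
\varphi:x^*\sG^\vee\otimes q^*\sO_P(-1)\dashrightarrow q^*p^*\sF .
\]
This map is regular wherever $\rho^*\sF$ is a subbundle of $\Omega_V(\log D)$, which is the case away from a codimension two subset of $B$. Thus its poles are $q$-exceptional, and Lemma \ref{lem:norm} applies. Shrink the resulting open set $W^\circ$ so that $q$ is \'etale on it and the two properties above hold on it.

Let $\sT_b\subseteq T_bU$ consist of the vectors $\xi$ that are killed by the Higgs field of $R^1f_*\bZ$ and satisfy $\xi\circ\varphi_w=0$ for all $w\in W^\circ$ over $b$. Finitely many multisections of $W^\circ$ suffice to cut out this subspace generically. So the $\sT_b$ form an algebraic subbundle over a dense open set $U_0$, which we choose inside the image of $W^\circ$. After shrinking $U_0$, assertion (1) follows from Lemmas \ref{lem:norm} and \ref{lem:hodge}(\ref{itm:zuo}).

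\emph{Step 4: discs tangent to $\sT$.} Along such a disc $\sA^0$ is constant, and so are the $\sA_j$ and $\sA'$. Call their fibers $A$, $A_j$ and $A'$, and trivialize $\sA|_\bD$. A local section of $q$ through a point of $W^\circ$ gives holomorphic maps $x_j(t,\eta)$, for $t\in\bD$ and $\eta$ in a small ball in $H^0(A',\Omega_{A'})$. Let $\tilde y_j(t,\eta)\in\Lie A_j$ be a local lift of $y_j(t,\eta)$, and let $\tilde\nu(t,\eta)\in\Lie A'$ be the image of the tuple $(\tilde y_j)$.

The $x_j$ are zeros of the forms $a^*\eta_j$, so $\langle\eta,d_\eta\tilde\nu\rangle=0$. The disc is tangent to $\sT$, so \eqref{eq:higgs} gives $\langle\eta,\partial_t\tilde\nu\rangle=0$. Hence the function $\psi:=\langle\eta,\tilde\nu\rangle$ satisfies
\[
\partial_t\psi=0\qquad\text{and}\qquad d_\eta\psi=\tilde\nu .
\]
It follows that $\tilde\nu$ is independent of $t$. In other words, the displacements
\[
\delta_j(t,\eta):=\tilde y_j(t,\eta)-\tilde y_j(0,\eta)\in\Lie A_j
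\]
are the images of a single vector of $\Lie A$, which may depend on $(t,\eta)$.

By the second property in Step 3, $\delta_j$ depends only on $t$ and $\eta_j$. But $\delta_{(i,e)}=\delta_{(i,e')}$, so \eqref{eq:independent} shows that $\delta_j$ does not depend on $\eta$ at all. Thus there is a holomorphic map $u:\bD\to\Lie A$ that induces all the $\delta_j$. As $\eta$ varies, $y_j(t,\eta)$ sweeps out an open piece of the irreducible variety $\overline Y_{j,t}$. Therefore $Y_{j,t}$ is the translate of $Y_{j,0}$ by $\exp u(t)$, for every $j$. Correcting the trivialization by this translation proves (2).
\end{proof}

\section{The proof of Theorem \ref{thm:main}}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $U'\to U$ be a connected finite \'etale cover, and let $(B',\Delta')$ be a simple normal crossing compactification mapping to $B$. The pull-back of $\sF$ agrees with $\Omega_{B'}(\log\Delta')$ away from the exceptional divisors. So, by Lemma \ref{lem:norm} with $\sE=\sO_B$ and by Lemma \ref{lem:visible}, we may replace $U$ by $U'$. Hence we may assume that the $3$-torsion of $\sA^0$ is constant.

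Suppose that $\sF$ is not weakly positive. Take $U_0$ and $\sT$ from Lemma \ref{lem:zeros}, and $\sC$ from Lemma \ref{lem:commutant}. Shrink $U_0$ so that the moduli map is quasi-finite on it, and so that everything stated above for general $t$, including the hypothesis of the theorem, holds for all $t\in U_0$. We may also assume that the vectors of $\sT$ killed by the Higgs field of $\sC$ form a subbundle $\sT'$, and that all vectors outside $\sT'$ are visible. By Lemma \ref{lem:visible}, $\sT'\neq0$. So there is a non-constant disc $\bD\to U_0$ tangent to $\sT'$. Let $b$ be its center, and put $A:=\sA_b$ and $Y:=a(X_b)$.

\emph{We first replace the disc by an algebraic curve.} Over the cover of $U_0$ on which the $Y_{i,t}$ are defined, consider the isomorphisms $\sA_t\to A$ that carry each $Y_{i,t}$ onto $Y_{i,b}$. They are parametrized by a scheme locally of finite type, and $\bD$ lifts to this scheme by Lemma \ref{lem:zeros}. In the Zariski closure of the lift, choose an irreducible curve through the center that is not contracted in $U$. Let $T$ be its normalization, with a base point $t_0$ over $b$. Then $\sA_T\cong A\times T$, and all the $Y_{i,t}$ are constant along $T$. By Lemma \ref{lem:hodge}(\ref{itm:cdk}), the Hodge structure of $\sC$ is locally constant along $T$ as well.

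Outside $\bigcup_{i>0}Y_{i,b}\times T$, the set $a(R_T)\subseteq Y\times T$ has fibers of dimension at most $d-2$ over $T$. So $a(R_T)$ does not dominate $Y$. Consequently, there is a smooth dense open set $Y^\circ\subseteq Y$ such that
\begin{equation}\label{eq:family}
a:a^{-1}(Y^\circ\times T)\longrightarrow Y^\circ\times T
\end{equation}
is smooth and projective. Its fibers are disjoint unions of canonically polarized manifolds.

\emph{We claim that, after shrinking $Y^\circ$, the family \eqref{eq:family} is trivial near $t_0$ along every curve $\{y\}\times T$.} In case (\ref{itm:rigid}) this is the assumption, since smooth isotrivial families are locally trivial. For the other cases, let $\bD'\subseteq T$ be a small disc around $t_0$. The Stein factorization of \eqref{eq:family} is \'etale over $Y^\circ\times T$. So over $Y^\circ\times\bD'$ it has the form $Z'\times\bD'$, where each $Z'\times\{t\}$ is a dense open subset of $Z^\circ_t$. Apply Lemma \ref{lem:deligne} to the variations $R^kg_*\bZ/\mathrm{torsion}$. As $\sC$ is constant, the Hodge structures of the Albanese fibers are constant along every disc $\{z\}\times\bD'$. In case (\ref{itm:torelli}) the claim follows.

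In case (\ref{itm:compact}) we may assume that the Albanese fibers are surfaces, since otherwise (\ref{itm:torelli}) applies. As $U=B$, the family extends smoothly over the smooth completion $\overline T$ of $T$. The isomorphism $\sA_T\cong A\times T$ extends over $\overline T$, and $a(X_{\overline T})=Y\times\overline T$. Remove from $Y^\circ$ the sets $a(R_t)$ for the finitely many points $t\in\overline T\setminus T$. Then $a$ is smooth over $Y^\circ\times\overline T$. For $y\in Y^\circ$, each connected component of $a^{-1}(\{y\}\times\overline T)$ is a smooth family of canonically polarized surfaces over a finite \'etale cover of $\overline T$. Its Hodge structures are constant over a disc, hence locally constant everywhere. By Lemma \ref{lem:surfaces} it is isotrivial. This proves the claim.

\emph{Finally, we show that $X_T$ is isotrivial.} Let $I\to Y^\circ\times T$ be the scheme of isomorphisms from the fiber of \eqref{eq:family} over $(y,t_0)$ to the fiber over $(y,t)$. It is finite and unramified, because the relative canonical sheaf is ample. In particular it is locally a closed subspace of $Y^\circ\times T$. By the claim, it is therefore a local isomorphism along the identity section over $Y^\circ\times\{t_0\}$. The reduced irreducible component containing that section is finite, unramified and dominant over a manifold, so it is \'etale.

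Hence the identity section extends over $Y^\circ\times\bD'$, for a disc $\bD'\subseteq T$ around $t_0$. Its restriction to $Y^\circ\times\{t\}$ is a holomorphic section of a finite morphism, so it is algebraic. Thus $X_t$ is birational to $X_b$ for every $t\in\bD'$. Both are canonically polarized, so they are isomorphic. But $T\to U_0$ is non-constant and the moduli map is quasi-finite on $U_0$. This contradiction proves the theorem.
\end{proof}

\end{document}
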